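\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\nnn}{{n\in\NN}}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\ball}[2]{\operatorname{ball}({#1};{#2})}
\newcommand{\bd}{\operatorname{bdry}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pn}[2]{\widehat N^{#2}_{#1}}
\newcommand{\nc}[2]{N^{#2}_{#1}}
\newcommand{\mcA}{\mathcal A}
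\newcommand{\mcB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\otheta}{\overline{\theta}}
\newcommand{\oalpha}{\overline{\alpha}}

\begin{document}

\title{Nested balls and the\\ method of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Luke, Phan, and Wang proved that the method of alternating
projections converges locally and linearly for two unions of closed sets,
provided that their restricted normal cones satisfy a constraint
qualification and the pieces of one union are jointly superregular.

We give a short proof of this theorem, including its explicit constants,
that uses only the definitions. A ball is attached to each iterate, and one
inequality shows that these balls are nested. Localization, convergence, and
the error bound then follow together. When the restricting sets are one
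convex set containing both unions, as in the theorem of Lewis, Luke, and
Malick, we also show that differentiating a distance function along one step
makes superregularity unnecessary and yields the best possible rate. Two
examples show that the regularity hypothesis is needed in general, and that
for infinite unions it must hold uniformly.
\end{abstract}

{\small\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 49J52, 65K10; Secondary 47H09, 90C26.}

\noindent{\bfseries Keywords:}
Constraint qualification, linear convergence, method of alternating
projections, nested balls, restricted normal cone, superregularity,
transversality.

\section{Introduction}

In all that follows,
\begin{equation}
\boxed{\text{$X$ is a finite-dimensional real inner product space.}}
\end{equation}
Given nonempty closed sets $A,B\subseteq X$ and an arbitrary point
$b_{-1}\in X$, the \emph{method of alternating projections (MAP)} looks for
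a point of $A\cap B$ by selecting nearest points in turn:
\begin{equation}\label{e:map}
(\forall\nnn)\qquad a_n\in P_Ab_{n-1}\quad\text{and}\quad b_n\in P_Ba_n .
\end{equation}

Lewis, Luke, and Malick \cite{LLM} obtained local linear convergence of
\eqref{e:map} when the sets meet transversally and one of them is
superregular. Bauschke, Luke, Phan, and Wang weakened both hypotheses by
means of restricted normal cones, and they admitted unions of sets. Their
main result is \cite[Theorem~10.14]{BLPW}; its proof passes through nine
preparatory statements in \cite[Section~10]{BLPW}.

Later work concentrated on two sets. Noll and Rondepierre \cite{NR}
recovered linear convergence in that case from a more general theory.
Drusvyatskiy, Ioffe, and Lewis \cite{DIL} removed superregularity under
(intrinsic) transversality by a slope argument; see also
\cite[Section~8.5]{Ioffe}, and \cite{KT} for a comparison of the
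hypotheses. The briefest account of the superregular case known to us is
that of Drusvyatskiy and Lewis \cite[Section~2]{DL}. They estimate one step
by the sine rule, under a weaker angle condition. They do not treat unions
or give a radius of convergence, and they leave to the reader the induction
that keeps the iterates in the region where the estimate is valid. That
induction is carried out, with partial geometric sums and a separate Cauchy
sequence argument, in \cite[Propositions~10.8 and~10.12]{BLPW} and in
\cite[Section~4]{BPW}.

\emph{Our aim is a complete proof of \cite[Theorem~10.14]{BLPW}, with unions
and constants, in which this bookkeeping is not needed.} We follow a ball
centered at $b_n$ whose radius is a fixed multiple of $\|a_n-b_n\|$. This
ball contains every point at which the hypotheses are invoked in the next
step. It also contains the next ball, and therefore the limit. The only
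thing to be checked by induction is thus an inclusion of balls.

Two ingredients are borrowed. The splitting of an inner product in
\eqref{e:split} is the one used in \cite{LLM} and
\cite[Propositions~10.4 and~10.5]{BLPW}. Nested balls are a classical tool
of metric fixed point theory; inclusion of balls is the order relation
behind Caristi's theorem \cite{Caristi}.

Section~\ref{s:aux} recalls the definitions, and Section~\ref{s:map}
contains the whole proof, which relies on no cited result. The last two
sections are supplements. In Section~\ref{s:convex}, a different one-step
argument disposes of superregularity for convex restricting sets.
Section~\ref{s:examples} shows what can go wrong without (uniform)
superregularity.

\subsection*{Notation}

We write $\scal{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and the
norm, $\NN:=\{0,1,\ldots\}$, and
$\ball{z}{\rho}:=\menge{x\in X}{\|x-z\|\leq\rho}$ for $\rho\geq0$. For a
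nonempty closed set $C$, the distance from $x$ to $C$ is $d_C(x)$, the
nonempty set of points of $C$ attaining it is $P_Cx$, and the boundary of
$C$ is $\bd C$. Numbered references to \cite{BLPW} are to the version of
May 2012.

\section{Auxiliary notions}\label{s:aux}

The setting and the definitions in this section are taken from \cite{BLPW}.
Our standing assumption is
\begin{equation}\label{e:setting}
\boxed{\;
\begin{aligned}
&\text{$\mcA=(A_i)_{i\in I}$ and $\mcB=(B_j)_{j\in J}$ are families of
nonempty closed sets in $X$;}\\
&\text{$A:=\textstyle\bigcup_{i}A_i$ and $B:=\bigcup_{j}B_j$ are closed,
and $c\in A\cap B$;}\\
&\text{$\wt A_i\supseteq P_{A_i}\big((\bd B)\smallsetminus A\big)$ and
$\wt B_j\supseteq P_{B_j}\big((\bd A)\smallsetminus B\big)$ are nonempty;}\\
&\text{$\wt A:=\textstyle\bigcup_i\wt A_i$ and $\wt B:=\bigcup_j\wt B_j$.}
\end{aligned}\;}
\end{equation}

\begin{definition}[restricted normal cones]
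Let $C\subseteq X$ be closed, let $S\subseteq X$, and let $p\in C$. Set
\begin{equation}
\pn{C}{S}(p):=\{0\}\cup\menge{\lambda(x-p)}{\lambda\geq0,\ x\in S,\
p\in P_Cx}.
\end{equation}
The cone $\nc{C}{S}(p)$ consists of all limits of vectors
$u_k\in\pn{C}{S}(p_k)$ with $C\ni p_k\to p$. At points outside $C$, both
cones are empty.
\end{definition}

\begin{definition}[joint-CQ-numbers]
For $\dd>0$, set
\begin{equation}\label{e:theta}
\theta_\dd:=\sup\left\{\scal{u}{v}\;\middle|\;
\begin{aligned}
&(i,j)\in I\times J,\quad x,y\in\ball{c}{\dd},\quad u,v\in\ball{0}{1},\\
&u\in\pn{A_i}{\wt B_j}(x),\quad v\in-\pn{B_j}{\wt A_i}(y)
\end{aligned}\right\}\in[0,1].
\end{equation}
This number is nondecreasing in $\dd$, and
$\otheta:=\lim_{\dd\downarrow0}\theta_\dd$. The \emph{exact joint-CQ-number}
$\oalpha$ is the supremum in \eqref{e:theta} taken over
$u\in\nc{A_i}{\wt B_j}(c)$ and $v\in-\nc{B_j}{\wt A_i}(c)$ instead.
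\end{definition}

\begin{definition}[joint-regularity]\label{d:reg}
Let $\ve\geq0$ and $\dd>0$. The family $\mcA$ is
\emph{$(\wt B,\ve,\dd)$-joint-regular} at $c$ if, for every $i\in I$,
\begin{equation}\label{e:reg}
a,p\in A_i\cap\ball{c}{\dd}\ \text{ and }\ u\in\pn{A_i}{\wt B}(p)
\quad\Rightarrow\quad \scal{u}{a-p}\leq\ve\|u\|\,\|a-p\|.
\end{equation}
It is \emph{$\wt B$-joint-superregular} at $c$ if for each $\ve>0$ this holds
with some $\dd>0$.
\end{definition}

\begin{remark}[uniformity in $i$]\label{r:uniform}
As worded, \cite[Definition~9.6]{BLPW} lets $\dd$ depend on $i$ in the
definition of joint-superregularity. For finite $I$, this makes no
difference. For infinite $I$, the proof in \cite{BLPW} uses a common $\dd$,
and without one the theorem is false (Example~\ref{ex:uniform}). Our reading
loses no valid case: item~\ref{t:iii} of Theorem~\ref{t:main}, which
\cite{BLPW} asserts for arbitrarily small $\ve$, itself says that a common
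$\dd$ exists.
\end{remark}

\section{Linear convergence of the MAP}\label{s:map}

From now on, $(a_n)_\nnn$ and $(b_n)_\nnn$ satisfy \eqref{e:map}, and
$r_n:=\|a_n-b_n\|$. Because $a_n\in A$ and $b_n\in B$, the steps from $a_0$
onward never get longer:
\begin{equation}\label{e:mono}
(\forall\nnn)\qquad r_{n+1}\leq\|a_{n+1}-b_n\|\leq r_n .
\end{equation}
For given $\dd>0$ and $\theta\in\left[0,1\right[$, the property that drives
the proof is
\begin{equation}\label{e:C}
(\forall n\geq1)\qquad
\ball{b_n}{r_n}\subseteq\ball{c}{\dd}
\quad\Rightarrow\quad
\|a_{n+1}-b_n\|\leq\theta r_n .
\end{equation}

\subsection*{Two lemmas}

\begin{lemma}[one step]\label{l:step}
If $\mcA$ is $(\wt B,\ve,\dd)$-joint-regular at $c$ and
$\theta_\dd+2\ve\leq\theta$, then \eqref{e:C} holds.
\end{lemma}
\begin{proof}
Let $n\geq1$ satisfy the inclusion in \eqref{e:C}, and write
$(a,b,r):=(a_n,b_n,r_n)$. We may suppose that $b\notin A$. The MAP stays at
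any point of $A\cap B$ that it reaches, so none of $a_{n-1},b_{n-1},a$ lies
in $A\cap B$. Projections of outside points are boundary points; hence
$b_{n-1}\in(\bd B)\smallsetminus A$ and $a\in(\bd A)\smallsetminus B$. Pick
$i$ and $j$ with $a\in A_i$ and $b\in B_j$. A nearest point in a union is a
nearest point in each piece containing it, so \eqref{e:setting} gives
$a\in P_{A_i}b_{n-1}\subseteq\wt A_i$ and $b\in P_{B_j}a\subseteq\wt B_j$.

Take $p\in P_{A_i}b$ and set $u:=(b-p)/\|b-p\|$. Then
$u\in\pn{A_i}{\wt B_j}(p)\subseteq\pn{A_i}{\wt B}(p)$ and
$b-a\in-\pn{B_j}{\wt A_i}(b)$. The points $a,b,p$ lie in
$\ball{b}{r}\subseteq\ball{c}{\dd}$, so \eqref{e:theta} and \eqref{e:reg}
yield
\begin{equation}\label{e:split}
\|a_{n+1}-b\|\leq\|b-p\|=\scal{u}{b-a}+\scal{u}{a-p}
\leq\theta_\dd\, r+\ve\cdot 2r\leq\theta r.
\end{equation}
\end{proof}

\begin{lemma}[nested balls]\label{l:balls}
Suppose that \eqref{e:C} holds and that
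$s:=\|b_{-1}-c\|\leq(1-\theta)\dd/(10-6\theta)$. Then there is
$\bar c\in A\cap B\cap\ball{c}{\dd}$ such that
\begin{equation}\label{e:bound}
(\forall n\geq1)\qquad
\max\big\{\|a_n-\bar c\|,\|b_n-\bar c\|\big\}
\leq\frac{2r_n}{1-\theta}\leq\frac{4s}{1-\theta}\,\theta^{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Set $\kappa:=(1+\theta)/(1-\theta)\geq1$ and $D_n:=\ball{b_n}{\kappa r_n}$.
Since $c\in A\cap B$, we have $r_0\leq\|a_0-c\|\leq2s$. By \eqref{e:mono},
$r_1\leq2s$ and $\|b_1-c\|\leq8s$. The bound on $s$ says that
$8s+2\kappa s\leq\dd$; thus $D_1\subseteq\ball{c}{\dd}$.

If $n\geq1$ and $D_n\subseteq\ball{c}{\dd}$, then \eqref{e:mono} and
\eqref{e:C} give $r_{n+1}\leq\|a_{n+1}-b_n\|\leq\theta r_n$, whence
\begin{equation}
\|b_{n+1}-b_n\|+\kappa r_{n+1}\leq(2+\kappa)\theta r_n\leq\kappa r_n,
\qquad\text{i.e.,}\qquad D_{n+1}\subseteq D_n.
\end{equation}
So $\ball{c}{\dd}\supseteq D_1\supseteq D_2\supseteq\cdots$ and
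$r_n\leq2s\theta^{n-1}$. These compact balls have a common point $\bar c$.
It is within $\kappa r_n$ of $b_n$, hence within
$(\kappa+1)r_n=2r_n/(1-\theta)$ of $a_n$. This is \eqref{e:bound}, and
$\bar c\in A\cap B$ because $A$ and $B$ are closed.
\end{proof}

\subsection*{The convergence theorem}

\begin{theorem}[Bauschke--Luke--Phan--Wang]\label{t:main}
{\rm(See \cite[Theorem~10.14]{BLPW}.)}
In the setting \eqref{e:setting}, let $\mcA$ be $\wt B$-joint-superregular
at $c$, and suppose that
\begin{enumerate}
\item\label{t:i} $\otheta<1$, or
\item\label{t:ii} $I$ and $J$ are finite and $\oalpha<1$.
\end{enumerate}
In either case $\otheta<1$. Fix $\theta\in\left]\otheta,1\right[$ and put
$\ve:=(\theta-\otheta)/3$. Then some $\dd>0$ satisfies
\begin{enumerate}[resume]
\item\label{t:iii} $\mcA$ is $(\wt B,\ve,3\dd)$-joint-regular at $c$, and
\item\label{t:iv} $\theta_{3\dd}\leq\otheta+\ve<1-2\ve$.
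\end{enumerate}
For any such $\dd$, if $\|b_{-1}-c\|\leq(1-\theta)\dd/12$, then there is
$\bar c\in A\cap B$ with $\|\bar c-c\|\leq\dd$ and
\begin{equation}
(\forall n\geq1)\qquad
\max\big\{\|a_n-\bar c\|,\|b_n-\bar c\|\big\}
\leq\frac{\dd(1+\theta)}{2}\,\theta^{n-1}.
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $I$ and $J$ are finite. For $k\geq1$, choose
$(i_k,j_k,x_k,y_k,u_k,v_k)$ as in \eqref{e:theta}, with $\dd=1/k$ and
$\scal{u_k}{v_k}\geq\otheta-1/k$. Along a subsequence, $(i_k,j_k)=(i,j)$ is
constant and $(u_k,v_k)\to(u,v)$. Since $A_i\ni x_k\to c$ and
$B_j\ni y_k\to c$, we get $c\in A_i\cap B_j$, $u\in\nc{A_i}{\wt B_j}(c)$, and
$v\in-\nc{B_j}{\wt A_i}(c)$. Therefore
\begin{equation}\label{e:alpha}
\otheta\leq\oalpha\qquad\text{whenever $I$ and $J$ are finite,}
\end{equation}
and \ref{t:ii} implies \ref{t:i}.

By the definitions, \ref{t:iii} and \ref{t:iv} hold for all small $\dd$.
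They imply that $\mcA$ is $(\wt B,\ve,\dd)$-joint-regular and that
$\theta_\dd+2\ve\leq\otheta+3\ve=\theta$. Lemma~\ref{l:step} gives
\eqref{e:C}, and Lemma~\ref{l:balls} finishes the proof because
$4s/(1-\theta)\leq\dd/3\leq\dd(1+\theta)/2$.
\end{proof}

\subsection*{The rate $\theta^2$}

The same balls also give the companion result \cite[Theorem~10.17]{BLPW}.
The setting and the number $\theta_\dd$ are symmetric in $A$ and $B$.
Moreover, $(b_n)_\nnn$ and $(a_{n+1})_\nnn$ are generated by the MAP for the
pair $(B,A)$, started at $a_0$. For these sequences, \eqref{e:C} reads
\begin{equation}\label{e:C2}
(\forall n\geq1)\quad
\ball{a_{n+1}}{\|a_{n+1}-b_n\|}\subseteq\ball{c}{\dd}
\;\;\Rightarrow\;\; r_{n+1}\leq\theta\|a_{n+1}-b_n\|.
\end{equation}

\begin{corollary}[both steps contract]\label{c:double}
If \eqref{e:C2} holds in addition to the hypotheses of Lemma~\ref{l:balls},
then $\theta^{n-1}$ can be replaced by $\theta^{2(n-1)}$ in \eqref{e:bound}.
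\end{corollary}
\begin{proof}
The first ball in \eqref{e:C2} lies in
$\ball{b_n}{2\theta r_n}\subseteq D_n\subseteq\ball{c}{\dd}$. Hence
$r_{n+1}\leq\theta^2r_n$ for every $n\geq1$.
\end{proof}

By Lemma~\ref{l:step} with the sets interchanged, \eqref{e:C2} holds when
$\mcB$ is $(\wt A,\ve,\dd)$-joint-regular at $c$ and
$\theta_\dd+2\ve\leq\theta$. So if both families are regular and
$s\leq(1-\theta)\dd/(6(2-\theta))$, the error is at most
$\dd\,\theta^{2(n-1)}/(2-\theta)$, as stated in \cite[Theorem~10.17]{BLPW}.

\section{Convex restricting sets}\label{s:convex}

Regularity was used only to bound the term $\scal{u}{a-p}$ in
\eqref{e:split}. If the restricting sets contain the segment from $a$ to
$b$, we can use normals along the entire segment, and this term never
appears. The formula for $f'(t)$ below is the familiar one for the
derivative of a distance function (compare \cite[Theorem~4.8]{Federer}); we
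include its proof.

\begin{theorem}[convergence without regularity]\label{t:convex}
In the setting \eqref{e:setting}, let all $\wt A_i$ and all $\wt B_j$ be
equal to one convex set $L\supseteq A\cup B$. Suppose that
$\theta_\dd\leq\theta<1$ and that
$s:=\|b_{-1}-c\|\leq(1-\theta)\dd/(10-6\theta)$. Then there is
$\bar c\in A\cap B\cap\ball{c}{\dd}$ such that
\begin{equation}
(\forall n\geq1)\qquad
\max\big\{\|a_n-\bar c\|,\|b_n-\bar c\|\big\}
\leq\frac{4s}{1-\theta}\,\theta^{2(n-1)}.
\end{equation}
\end{theorem}
\begin{proof}
By symmetry and Corollary~\ref{c:double}, it is enough to prove
\eqref{e:C}. Let $n\geq1$ satisfy the inclusion there, write
$(a,b,r):=(a_n,b_n,r_n)$, and pick $i$ and $j$ with $a\in A_i$ and
$b\in B_j$. Then $b-a\in-\pn{B_j}{L}(b)$. For $t\in[0,1]$, set
$z_t:=a+t(b-a)\in L$ and $f(t):=d_{A_i}(z_t)$. The function $f$ is
Lipschitz, and $f(0)=0$.

Let $f$ be differentiable at $t\in\left]0,1\right[$. If $f(t)=0$, then $t$
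is a minimizer and $f'(t)=0$. Otherwise, take $p\in P_{A_i}z_t$. The function
$\tau\mapsto\|z_\tau-p\|-f(\tau)$ is nonnegative and vanishes at $t$, so
\begin{equation}
f'(t)=\scal{u}{b-a},\qquad\text{where}\quad
u:=\frac{z_t-p}{\|z_t-p\|}\in\pn{A_i}{L}(p).
\end{equation}
Furthermore, $\|p-b\|\leq\|p-z_t\|+\|z_t-b\|\leq\|a-z_t\|+\|z_t-b\|=r$; thus
$p$ and $b$ lie in $\ball{c}{\dd}$. By \eqref{e:theta}, $f'\leq\theta r$
almost everywhere. Integrating gives
$\|a_{n+1}-b\|\leq f(1)\leq\theta r$.
\end{proof}

\begin{corollary}[two closed sets]\label{c:two}
Let $A$ and $B$ be closed, let $c\in A\cap B$, and let $L\supseteq A\cup B$
be convex. If $\nc{A}{L}(c)\cap(-\nc{B}{L}(c))=\{0\}$, then the exact
CQ-number for $\wt A=\wt B=L$ satisfies $\oalpha<1$. For each
$\theta\in\left]\oalpha,1\right[$, the MAP started close enough to $c$
converges linearly with rate $\theta^2$ to a point of $A\cap B$.
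\end{corollary}
\begin{proof}
The two cones are closed, so the supremum defining $\oalpha$ is attained;
the value $1$ would produce a common unit vector. By \eqref{e:alpha},
$\theta_\dd\leq\theta$ for small $\dd$, and Theorem~\ref{t:convex} applies.
\end{proof}

\begin{remark}[comparison with earlier results]
With $L=\aff(A\cup B)$, Corollary~\ref{c:two} removes both superregularity
assumptions from \cite[Theorem~10.20]{BLPW}. With $L=X$, its hypothesis is
transversality, and it contains \cite[Theorem~5.16]{LLM}. Linear convergence
under transversality alone is due to \cite{DIL}, where the weaker condition
of intrinsic transversality is covered as well. If $\varphi$ is the least
angle between $\nc{A}{X}(c)$ and $-\nc{B}{X}(c)$, the estimate in
\cite[Section~6]{DIL} shortens each step by a factor arbitrarily close to
$(1+\cos\varphi)/2$. The proof above needs no slopes or variational
principle, and its factor is arbitrarily close to
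$\oalpha=\max\{\cos\varphi,0\}$. Two lines in the plane show that no smaller
factor is possible. We are not aware of an earlier proof of this rate
without regularity.
\end{remark}

\section{Examples}\label{s:examples}

Set $E:=\{0\}\cup\{\frac12,\frac14,\frac16,\ldots\}$ and
$F:=\{0\}\cup\{1,\frac13,\frac15,\ldots\}$. For an integer $m\geq1$, the
unique projection of $1/m$ onto whichever of $E$ and $F$ does not contain it
is $1/(m+1)$.

\begin{example}[regularity is needed in general]
Let $X=\RR$, $\mcA:=(E)$, $\mcB:=(F)$, $\wt A:=\wt B:=E\cup F$, and $c:=0$.
All restricted proximal normals to either set are nonnegative, so
$\theta_\dd=0$ for every $\dd$. Yet for odd $m$, the MAP started at $1/m$
visits $1/(m+1),1/(m+2),\ldots$ and does not converge linearly. Hence neither
superregularity in Theorem~\ref{t:main} nor convexity of $L$ in
Theorem~\ref{t:convex} can be omitted.
\end{example}

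\begin{example}[regularity must be uniform]\label{ex:uniform}
Let $X=\RR^2$, $c:=(0,0)$, $B:=\wt B:=F\times\RR$, $\mcB:=(B)$, and
\begin{equation}
\big(\forall t\in I:=\left]0,1\right]\big)\qquad
A_t:=\wt A_t:=\{c\}\cup\big((E\cap[0,t])\times\{t\}\big).
\end{equation}
Then \eqref{e:setting} holds, $\otheta=0$, and each $A_t$ by itself is
$\wt B$-superregular at $c$. Nevertheless, there are starting points
arbitrarily close to $c$ from which the MAP does not converge linearly.
\end{example}
\begin{proof}
The union $A=\menge{(x,t)}{x\in E,\ x\leq t\leq1}$ is closed, so
\eqref{e:setting} holds. Since $c$ is isolated in $A_t$, \eqref{e:reg} is
trivial for $A_t$ when $\dd<t$. Projecting a point of $A_t$ onto $B$
preserves its second coordinate and does not increase its first. Projecting
a point of $B$ onto $A_t$ does not increase its first coordinate either. In
\eqref{e:theta} we therefore have $u=(u_1,u_2)$ and $v=(v_1,0)$ with
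$v_1\leq0\leq u_1$; thus $\theta_\dd=0$. Finally, let $m$ be odd and
$b_{-1}:=(1/m,1/m)$. Because $A\subseteq E\times\RR$, the iterates are
\[
a_n=\Big(\frac{1}{m+2n+1},\frac1m\Big)\quad\text{and}\quad
b_n=\Big(\frac{1}{m+2n+2},\frac1m\Big).\qedhere
\]
\end{proof}

\section*{Conclusion}

The theorem of Bauschke, Luke, Phan, and Wang follows from one estimate
inside a ball and the fact that these balls, suitably enlarged, are nested.
The argument handles unions, recovers the stated constants, and shows that
the error is at most $2\|a_n-b_n\|/(1-\theta)$. For a convex restricting set
containing $A\cup B$, integration along a step replaces superregularity and
gives the rate $\theta^2$.

\end{document}
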